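\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Bound states, resonances and finite-dimensional representations of superintegrable systems in 2D Darboux spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The algebraic solution of the 12 classes of superintegrable systems in 2D Darboux spaces yields several families of real and complex energies, but no rule for deciding which of them lie in the spectrum. We give such a rule and identify the remaining energies. For the ten classes with an elliptic Schr\"odinger equation, we continue the Green function meromorphically. We prove that, apart from a degenerate energy, the symmetry algebra has a finite-dimensional representation if and only if the Green function has a pole on some sheet or an indicial exponent is a nonzero integer. For the eight classes with a positive definite metric, we determine the discrete and essential spectrum of the Friedrichs Hamiltonian. Its eigenspaces and its generic resonance spaces are irreducible representations. These results extend to Koenigs spaces and to infinite families with integrals of arbitrarily high order. We also factorize all 12 structure functions for general parameters and show that exactly nine of the classes can be solved by radicals.
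\end{abstract}

\section{Introduction}

The energy levels of a superintegrable Hamiltonian are often computed without solving its Schr\"odinger equation. One rewrites the algebra of integrals as a deformed oscillator algebra and asks at which energies it has a finite-dimensional representation \cite{Das}. This paper determines the spectral meaning of these energies for the systems in 2D Darboux spaces and for larger families that contain them.

The superintegrable potentials in the four Darboux spaces were classified in \cite{KKW,KKMW}. There are 12 nondegenerate classes, each related to a system of constant curvature by a St\"ackel transform. Green functions and quantization conditions for bound states were obtained by path integration in \cite{GPS}, and for certain Koenigs spaces in \cite{Gro}. Discrete spectra of rotationally symmetric cases were computed in \cite{BEHRR,Val}.

Marquette, Zhang and Zhang \cite{MZZ} applied the deformed oscillator method to all 12 classes; see also \cite{MZZ2}. Their work leaves three questions open. First, the existence of a representation does not show that an energy is an eigenvalue. Second, the complex solutions are discarded without an interpretation. Third, several classes are solved explicitly only for special parameters, and the last structure function is factorized only at one parameter point.

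The purpose of this paper is to answer these questions. Our results are as follows.
\begin{enumerate}
\item In the ten elliptic classes, the algebraic energies are exactly those at which the continued Green function has a pole or an exponent is a nonzero integer (Corollary \ref{cor:main}).
\item In the eight positive definite classes, one specified choice of square roots gives all the eigenvalues below the continuum, with their multiplicities. Changing the signs of the energy-dependent roots gives the resonances (Theorem \ref{thm:spec}). A unitary representation at a real energy need not correspond to an eigenvalue (Section \ref{sec:example}).
\item Nine classes are solvable by radicals. The other three lead to the Galois groups $S_6$, $S_5$ and $S_6$ (Theorem \ref{thm:galois}).
\end{enumerate}
The first two results are proved for a general conformal factor, so they include the corresponding Koenigs spaces. They also cover the St\"ackel transforms \cite{KMP} of the caged anisotropic oscillators \cite{EV}, whose integrals have arbitrarily high order.

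Several ingredients are known. The quantization conditions for bound states are of the kind found in \cite{KKMW,GPS,Gro}. The construction of integrals from recurrence relations follows \cite{KKM}. The symmetry algebras belong to the family of deformed Kleinian singularities \cite{Hod,CBH,Lev,Bod}, whose finite-dimensional representations are governed by root systems \cite{CBH}; for the Racah algebra see \cite{HB}. We prove the form of this criterion that we need, but do not claim it as new. Our link between resonances and representations is modelled on the Laplacian of a rank one symmetric space \cite{MW,HP}, where the isometry group plays the part of the polynomial algebra.

Section \ref{sec:alg} treats the symmetry algebras. Section \ref{sec:green} treats the Green functions and the spectrum. Section \ref{sec:closed} deals with closed forms for the 12 classes, and Section \ref{sec:concl} summarizes the results and their limits.

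\section{Symmetry algebras and their finite-dimensional representations}\label{sec:alg}

\subsection{Three model equations}

For the metric $\rho\,(dx_1^2\pm dx_2^2)$ and the potential $U/\rho$, the Hamiltonian is $H=\rho^{-1}(-\partial_1^2\mp\partial_2^2+U)$. The equation $H\psi=E\psi$ is equivalent to $L\psi=0$, where
\[
L=-\partial_1^2\mp\partial_2^2+U-E\rho .
\]
We consider three forms of $L$.

\medskip\noindent{\bf (O) Oscillator model.} Fix coprime positive integers $m_1,m_2$. Let $L=\ell_1+\ell_2-\epsilon$, where each $\ell_j$ is a Hermite factor or a Laguerre factor:
\begin{align*}
\text{Hermite:}\quad &\ell_j=-\partial_j^2+w_j^2x_j^2+a_jx_j, && w_j=2m_j\omega, && x_j\in\mathbb R,\\
\text{Laguerre:}\quad &\ell_j=-\partial_j^2+w_j^2x_j^2+(\lambda_j^2-\tfrac14)x_j^{-2}, && w_j=m_j\omega, && x_j>0 .
\end{align*}
We put $\lambda_j=0$ for a Hermite factor and $a_j=0$ for a Laguerre factor.

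\medskip\noindent{\bf (S) Sphere model.} For $\tau>0$ and $0<\phi<\pi/2$,
\[
L=-\partial_\tau^2-\partial_\phi^2+\frac{\lambda_1^2-\frac14}{\sin^2\phi}+\frac{\lambda_2^2-\frac14}{\cos^2\phi}+\frac{\lambda_3^2-\frac14}{\sinh^2\tau}-\frac{\lambda_4^2-\frac14}{\cosh^2\tau}.
\]

\noindent{\bf (M) Morse model.}
\[
L=-\partial_u^2+\partial_v^2+(\delta_1e^{2u}-\gamma_1e^u)-(\delta_2e^{2v}-\gamma_2e^v).
\]

Each model depends affinely on four \emph{couplings}, for example on $\lambda_1^2,\dots,\lambda_4^2$ in (S). A \emph{system} is a choice of the couplings as affine functions of $E$, not all constant. This choice determines $U$ and $\rho$. We call the system \emph{quadratic} unless it is of type (O) with $m_1m_2>1$.

Suppose that an operator preserves the solutions of $L\psi=0$ and is polynomial in the couplings. Replacing $E$ by $H$, written on the right, turns it into an integral of $H$ with the same action on the solutions of $H\psi=E\psi$. This is the St\"ackel transform \cite{KKMW,KMP}. It allows us to work at fixed $E$.

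Table \ref{tab} lists the 12 classes, numbered as in \cite{MZZ}. We use the Hamiltonians of \cite{KKW,KKMW} with the sign convention $H=-\Delta+V$. In each row, inspection shows that $U=\rho V$ is a potential of the indicated model. In terms of the coordinates $\mu,\nu$ used there, III.3 has $e^u=\mu-\nu$ and $e^v=(\mu-\nu)/\mu\nu$, while III.4 has $e^u=\mu$ and $e^v=\nu$.

\begin{table}[h]\centering
\begin{tabular}{llll}
class & model & $\rho$ & degree\\ \hline
I.1 & Hermite--Laguerre & $4x_1$ & 2\\
I.2 & Hermite--Hermite & $4x_1$ & 2\\
II.1 & Laguerre--Hermite & $1+x_1^{-2}$ & 2\\
II.2 & Laguerre--Laguerre & $1+x_1^{-2}$ & 2\\
II.3 & Laguerre--Laguerre & $x_1^2+x_2^2+x_1^{-2}+x_2^{-2}$ & 6\\
III.1 & Hermite--Hermite & $4+x_1^2+x_2^2$ & 4\\
III.2 & Laguerre--Laguerre & $4+x_1^2+x_2^2$ & 2\\
III.3 & Morse & $e^{2u}+2e^u$ & 2\\
III.4 & Morse & $e^{2u}+2e^u-e^{2v}+2e^v$ & 5\\
IV.1 & Laguerre--Laguerre & $\beta x_1^{-2}+\beta'x_2^{-2}$ & 2\\
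IV.2 & sphere & $\beta/\sin^2\phi+\beta'/\cos^2\phi$ & 2\\
IV.3 & sphere & $4\beta/\sin^2 2\phi+4\beta'/\sinh^2 2\tau$ & 6
\end{tabular}
\caption{The 12 classes. Here $m_1=m_2=1$, and $\beta\ne\beta'$ are nonzero constants. The last column is explained in Section \ref{sec:closed}.}\label{tab}
\end{table}

In rows I.1, I.2, II.1, II.2 and IV.1 the same $\rho$ is allowed for all $m_1,m_2$. This gives infinite families in the Darboux spaces I, II and IV.

An energy is \emph{regular} if $\omega\neq0$ in (O), or if $\delta_1\delta_2\ne0$ in (M). In (S) every energy is regular. A \emph{point over $E$} is a choice of the square roots $\omega,\lambda_j,\sqrt{\delta_j}$. The $\lambda_j$ of the Laguerre factors and of (S) are the \emph{exponents}. All of them except $\lambda_4$ describe the behaviour of solutions at a boundary, and we call these \emph{wall exponents}.

For an integer $n\ge0$ put
\[
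\kappa=\frac1{4\omega}\Big(\epsilon+\sum_j\frac{a_j^2}{4w_j^2}\Big),\qquad
\kappa_n=n+\sum_j\frac{m_j(1+\lambda_j)}2,\qquad
\mu_n=\lambda_1+\lambda_2+\lambda_3+2n+2 .
\]
The \emph{quantization condition} is
\begin{equation}
\text{(O)}\ \ \kappa=\kappa_n,\qquad
\text{(S)}\ \ \lambda_4^2=\mu_n^2,\qquad
\text{(M)}\ \ \frac{\gamma_1}{\sqrt{\delta_1}}+\frac{\gamma_2}{\sqrt{\delta_2}}=2n+2 .\tag{$Q_n$}
\end{equation}
In (O), let $d_n$ be the number of pairs of nonnegative integers with $m_1n_1+m_2n_2=n$; only those $n$ with $d_n>0$ are admitted. For every quadratic system, $d_n=n+1$.

We write $\cQ_E$ for the symmetry algebra at energy $E$, which is given by generators and relations in the next two subsections.

\begin{theorem}\label{thm:rep}
Let $E\in\C$ be regular. The algebra $\cQ_E$ has a nonzero finite-dimensional representation if and only if some point over $E$ satisfies a condition $(Q_n)$ or has an exponent $\lambda_j$ that is a nonzero integer. For a quadratic system, each finite-dimensional irreducible representation has dimension $n+1$ or $|\lambda_j|$ for such an $n$ or $j$.
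\end{theorem}

\subsection{The oscillator model}

Let $h_j=(\ell_j+a_j^2/4w_j^2)/(4m_j\omega)$ and $\bar x_j=x_j+a_j/2w_j^2$. Omitting the index, the ladder operators of the two kinds of factor satisfy $[h,K^\pm]=\pm K^\pm$ and
\begin{align*}
K^\pm&=\frac{w\bar x\mp\partial}{\sqrt{2w}}, & K^+K^-&=h-\tfrac12,\\
K^\pm&=\frac{2w^2x^2-\ell\mp w(2x\partial+1)}{4w}, & K^+K^-&=(h-\tfrac12)^2-\tfrac14\lambda^2 .
\end{align*}
Since $L=4\omega(m_1h_1+m_2h_2-\kappa)$, the operators
\[
\cN=h_1/m_2,\qquad b^\dagger=(K_1^+)^{m_2}(K_2^-)^{m_1},\qquad b=(K_1^-)^{m_2}(K_2^+)^{m_1}
\]
commute with $L$. Up to powers of $\omega$, their even and odd parts in $\omega$ are polynomial in the couplings. On solutions they satisfy
\[
[\cN,b^\dagger]=b^\dagger,\qquad[\cN,b]=-b,\qquad b^\dagger b=\Phi(\cN),\qquad bb^\dagger=\Phi(\cN+1),
\]
and these relations define $\cQ_E$. The structure function $\Phi$ is the polynomial with zeros
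\begin{equation}\label{zeros}
\frac{i+\frac12(1\pm\lambda_1)}{m_2}\quad(0\le i<m_2),\qquad
\frac{\kappa}{m_1m_2}+\frac{j+\frac12(1\pm\lambda_2)}{m_1}\quad(0\le j<m_1),
\end{equation}
where a Hermite factor contributes only one sign. For $m_1=m_2=1$, the two quadratic integrals are $\cN$ and $b+b^\dagger$, the latter up to a polynomial in $\cN$. So $\cQ_E$ is then the quadratic algebra in its deformed oscillator realization.

\begin{proof}[Proof of Theorem \ref{thm:rep} for \textup{(O)}]
In an irreducible representation of dimension $N$, take an eigenvector $v$ of $\cN$ whose eigenvalue $\eta$ has least real part. Then $bv=0$, the vectors $(b^\dagger)^kv$ with $k<N$ form a basis, and $\Phi(\eta)=\Phi(\eta+N)=0$. Conversely, two such zeros give a Fock representation of dimension $N$.

Two zeros in the same family of \eqref{zeros} can differ by a positive integer exactly when the corresponding exponent is a nonzero integer. A zero of the second family exceeds one of the first by $N$ exactly when, for suitable signs of the exponents, $\kappa=\kappa_n$ with
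\[
n=m_1m_2(N-1)+m_1i+m_2j,\qquad 0\le i<m_2,\quad 0\le j<m_1 .
\]
These are the admitted values of $n$, and $d_n=N$. The opposite order of the two zeros gives the same condition with $\omega$ replaced by $-\omega$.
\end{proof}

\subsection{The sphere and Morse models}

Both equations can be written as $\ell_1\psi=\ell_2\psi$, where now $\partial_1=\partial_u$, $\partial_2=\partial_v$ and
\[
\ell_j=\partial_j^2-\frac{\gamma_j\xi_j'+\delta_j}{\xi_j^2},\qquad \xi_j''=\xi_j .
\]
In (M) we take $\xi_1=e^{-u}$ and $\xi_2=e^{-v}$. In (S) we take $u=2\tau$, $v=2i\phi$, $\xi_1=\sinh u$ and $\xi_2=\sinh v$. Then $2\gamma_1=\lambda_3^2-\lambda_4^2$ and $2\delta_1=\lambda_3^2+\lambda_4^2-\frac12$, and the same formulas with $\lambda_1,\lambda_2$ give $\gamma_2,\delta_2$.

Throughout this subsection $z=2s+1$. If $\ell f=s^2f$, differentiation gives
$(\ell-(s+1)^2)(\xi f'+s\xi'f)=\gamma f$. Hence $J(s)=z(\xi\partial+s\xi')+\gamma$ maps $f$ to a solution with eigenvalue $(s+1)^2$. A second differentiation gives
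\[
J(-s-1)J(s)f=\big(\gamma^2-\delta z^2+\tfrac14(\xi'^2-\xi^2)z^2(z^2-1)\big)f .
\]
The product of these polynomials for $j=1,2$ is the structure function
\begin{equation}\label{Psi}
\Psi(z)=\begin{cases}
\frac1{16}\prod_\pm\big(z^2-(\lambda_1\pm\lambda_2)^2\big)\big(z^2-(\lambda_3\pm\lambda_4)^2\big)&\text{in (S)},\\[1mm]
(\gamma_1^2-\delta_1z^2)(\gamma_2^2-\delta_2z^2)&\text{in (M)}.
\end{cases}
\end{equation}

Put $g=\gamma_1\gamma_2$ and $A=\ell_1$. Expand $J_1(s)J_2(s)$ as
\[
X(s)=z^2B+zD+g,
\]
with $B$ and $D$ even in $s$, and replace $s^2$ in $B$ and $D$ by $A$, written on the right. This does not change the action on products $\psi=f_1f_2$ with $\ell_jf_j=s^2f_j$. One finds the second quadratic integral
\[
B=\xi_1\xi_2\partial_1\partial_2+\xi_1'\xi_2'A+\tfrac12\big(\xi_1\xi_2'\partial_1+\xi_1'\xi_2\partial_2+\gamma_2\xi_1'+\gamma_1\xi_2'\big).
\]
Define polynomials $R_1,R_2$ by $\Psi(z)=g^2+z^3R_1(s^2)-z^2R_2(s^2)$. The algebra $\cQ_E$ has generators $A,B,D$ and relations
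\begin{equation}\label{rel}
\begin{aligned}
{[A,B]}&=D+2B,& [A,D]&=B(4A-1)+g,\\
[B,D]&=R_1(A)-2B^2,& D^2&=B^2(4A-1)+2gB+R_2(A).
\end{aligned}
\end{equation}
The first three are the quadratic algebra, in essentially the form used in \cite{Lev}. The last fixes the value of its Casimir operator. Expanding the products shows that \eqref{rel} implies
\begin{equation}\label{key}
\begin{aligned}
\big(A-(s+1)^2\big)X(s)&=\big(X(s)+4zB\big)(A-s^2),\\
X(-s-1)X(s)&=\Psi(z)+M(s)(A-s^2),
\end{aligned}
\end{equation}
where $M(s)$ is a polynomial in $s$ with coefficients in the algebra.

Conversely, let $A\psi=s^2\psi$ with $s\ne0,\pm\frac12$, and suppose that \eqref{key} holds on $\psi$ for both $s$ and $-s$. The same expansion then gives two invertible $2\times2$ linear systems, which say that \eqref{rel} holds on $\psi$. This applies to all products $f_1f_2$ with generic $s$. Modulo $L$, every differential operator is a combination of $1,\partial_1,\partial_2,\partial_1\partial_2$ times powers of $A$, so an operator that kills these products kills every solution. Therefore $B$ and $D$ preserve solutions and satisfy \eqref{rel} on them.

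\begin{proposition}\label{prop:D}
Write $\Psi=c\prod_i(z^2-z_i^2)$ with $c\neq0$. If $\pm z_i\pm z_j=2N$ for some $i\ne j$ and some positive integer $N$, then \eqref{rel} has a representation of dimension $N$. Conversely, such an equation holds whenever \eqref{rel} has an irreducible representation of dimension $N$.
\end{proposition}

\begin{proof}
\emph{Existence.} We use a difference operator realization, as in \cite{Bod}. Relabel so that $z_1+z_2=2N$. Since $\Psi(0)=g^2$, we can write $\Psi(z)=p(z)p(-z)$ with $p$ divisible by $(z-z_1)(z-z_2)$ and $p(0)=g$. On even polynomials $f(s)$, consider multiplication by $s^2$ and the operator
\[
f\mapsto\frac{\tilde f(s)-\tilde f(-s)}{4s},\qquad \tilde f(s)=\frac{p(2s+1)f(s+1)-gf(s)}{2s+1}.
\]
Here $\tilde f$ is a polynomial, so this operator preserves even polynomials. Let $A$ and $B$ be the transposes of these two operators, and let $D=[A,B]-2B$.

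The evaluation functionals $\mathrm{ev}_s=\mathrm{ev}_{-s}$ satisfy $X(s)\mathrm{ev}_s=p(2s+1)\mathrm{ev}_{s+1}$. Hence \eqref{rel} holds on $\mathrm{ev}_s$ for generic $s$, and therefore identically. Put $s_0=(z_1-1)/2$. For generic $z_1$, the span of the $\mathrm{ev}_{s_0-k}$ with $0\le k<N$ is invariant. This span is the annihilator of the ideal generated by $\prod_k(s^2-(s_0-k)^2)$. By continuity in $z_1$, with $z_1+z_2$ fixed, that $N$-dimensional annihilator is always invariant.

\emph{Necessity.} Let $V$ be irreducible of dimension $N$. Among all $s$ for which $s^2$ is an eigenvalue of $A$, choose one with largest real part. Then $z\ne0$, and $A-(\sigma+1)^2$ is invertible for $\sigma$ near $s$. By \eqref{key},
\begin{equation}\label{hol}
\Psi(2\sigma+1)\,(A-\sigma^2)^{-1}\ \text{ is holomorphic at }\sigma=s .
\end{equation}
In particular $\Psi(z)=0$.

If $Av=s^2v$ with $v\neq0$, then $X(s)v=0$, so $Dv=-(zB+g/z)v$. Induction with \eqref{rel} gives
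\[
AB^kv=(s-k)^2B^kv+\cdots,\qquad DB^kv=-(2s-2k+1)B^{k+1}v+\cdots,
\]
where the dots are lower powers of $B$ applied to $v$, with coefficients independent of $v$. Thus $v,\dots,B^{N-1}v$ is a basis, in which $A$ is triangular with diagonal entries $(s-k)^2$. If $v'$ is another such eigenvector, then $f(B)v\mapsto f(B)v'$ is an endomorphism of the representation. By Schur's lemma, $\ker(A-s^2)$ is a line.

Put $s'=s-N+1$ and $z'=1-2s'$, so that $z+z'=2N$. Let $\varphi\in V^*$ be the coefficient of $B^{N-1}v$. Then $\varphi A=s'^2\varphi$, and $\varphi(D+(2s'+3)B)=c'\varphi$ for some scalar $c'$. The map that fixes $A$ and $B$ and sends $D$ to $-D-4B$ is an anti-automorphism of \eqref{rel}; for the last relation one uses $[A,B^2]=DB+BD+4B^2$. It makes $V^*$ a representation in which
\[
A\varphi=s'^2\varphi,\qquad D\varphi=-(z'B+c')\varphi .
\]
Applying the first two relations of \eqref{rel} to $\varphi$ gives $g=c'z'$. Hence $X(-s')\varphi=0$, and $\Psi(z')=0$ by \eqref{key}.

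If $z\ne z'$, then $z^2\ne z'^2$ because $z+z'\neq0$, and the claim follows. If $z=z'=N$, then $s'=-s$. For $N>1$, the eigenvalue $s^2$ occurs twice on the diagonal and has only one eigenvector. For $N=1$, we have $A=0$ and $s=0$. In both cases $(A-\sigma^2)^{-1}$ has a pole of order at least two at $\sigma=s$. By \eqref{hol}, $N$ is a multiple zero of $\Psi$, so $z_i^2=z_j^2=N^2$ for two different indices.
\end{proof}

Inserting the zeros of \eqref{Psi} into Proposition \ref{prop:D} proves Theorem \ref{thm:rep} for (S) and (M).

\section{Green functions, bound states and resonances}\label{sec:green}

In this section the model is (O) or (S), and $\Omega$ is its coordinate domain.

\subsection{Continuation of the Green function}

Let $\rho_0=1$ in (O) and $\rho_0=\cosh^{-2}\tau$ in (S). The \emph{physical range} consists of real couplings with $\omega>0$ and nonnegative wall exponents. In this range, let $L_F$ be the Friedrichs extension of $\rho_0^{-1}L$ from $C_c^\infty(\Omega)$ in $L^2(\Omega,\rho_0)$. Its spectrum is classical and consists of the eigenvalues
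\[
e_n=4\omega(\kappa_n-\kappa)\ \text{ in (O)},\qquad e_n=\mu_n^2-\lambda_4^2\ \text{ in (S)},
\]
with multiplicity $d_n$. Thus $(Q_n)$ says that $e_n=0$.

In (O), the eigenspace $V_n$ has an orthogonal basis of products $\varphi_{n_1}(x_1)\varphi_{n_2}(x_2)$ with $m_1n_1+m_2n_2=n$. The factors are
\[
\varphi_r=e^{-w\bar x^2/2}H_r(\sqrt w\,\bar x)\qquad\text{or}\qquad
\varphi_r=x^{\lambda+1/2}e^{-wx^2/2}L_r^{\lambda}(wx^2),
\]
with squared norms $2^rr!\sqrt{\pi/w}$ and $\Gamma(r+\lambda+1)/(2\,r!\,w^{\lambda+1})$.

In (S), put $\nu_k=\lambda_1+\lambda_2+2k+1$. An orthogonal basis of $V_n$ is, for $0\le k\le n$,
\[
\psi_k=\sin^{\lambda_1+\frac12}\!\phi\,\cos^{\lambda_2+\frac12}\!\phi\;P_k^{(\lambda_1,\lambda_2)}(\cos2\phi)\;
\frac{\tanh^{\lambda_3+\frac12}\tau}{\cosh^{\nu_k}\tau}\,P_{n-k}^{(\lambda_3,\nu_k)}(1-2\tanh^2\tau).
\]
The squared norm of $\psi_k$ is $\mathsf h(k,\lambda_1,\lambda_2)\,\mathsf h(n-k,\lambda_3,\nu_k)$, where
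\[
\mathsf h(k,a,b)=\frac{\Gamma(k+a+1)\Gamma(k+b+1)}{2(2k+a+b+1)\,k!\,\Gamma(k+a+b+1)} .
\]

The projection onto $V_n$ has kernel $\Pi_n(P,P')=\sum\psi(P)\psi(P')/\|\psi\|^2$, summed over these bases. The Green function, that is, the kernel of $L_F^{-1}$, is $G=\sum_n\Pi_n/e_n$.

The formulas above define $V_n$ and $\Pi_n$ for complex parameters as well. Let $\Theta$ be the space of complex parameters $(\log\omega,\epsilon,a_j,\lambda_j)$ in (O), or $(\lambda_1,\dots,\lambda_4)$ in (S). We call a point of $\Theta$ \emph{ordinary} if no wall exponent is a negative integer and, in (S), neither $\lambda_1+\lambda_2$ nor $\lambda_1+\lambda_2+\lambda_3$ is a negative integer. Every point of the physical range is ordinary.

\begin{theorem}\label{thm:green}
The Green function extends to a meromorphic function on $\Theta$ with values in locally integrable kernels. Its polar set is exactly the union of the hypersurfaces $(Q_n)$. Near an ordinary point that satisfies $(Q_n)$,
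\[
G=\frac{\Pi_n}{e_n}+\text{holomorphic}.
\]
At such a point $\Pi_n$ has rank $d_n$. Its range $V_n$ consists of solutions of $L\psi=0$ and is an irreducible representation of the symmetry algebra.
\end{theorem}

\begin{proof}
\emph{Continuation in \textup{(O)}.} By the formulas of Mehler and Hille--Hardy \cite{Erd}, the heat kernel of $L_F$ is $\mathcal K_t=e^{4\omega\kappa t}k^{(1)}_tk^{(2)}_t$, where each factor is one of
\begin{align*}
k_t&=\Big(\frac{w}{2\pi\sinh 2wt}\Big)^{1/2}\exp\Big(-\frac w2(\bar x^2+\bar x'^2)\coth2wt+\frac{w\bar x\bar x'}{\sinh2wt}\Big),\\
k_t&=\frac{w\sqrt{xx'}}{\sinh2wt}\exp\Big(-\frac w2(x^2+x'^2)\coth2wt\Big)\,I_\lambda\Big(\frac{wxx'}{\sinh2wt}\Big).
\end{align*}
These expressions are holomorphic in $\log t$ and in the parameters as long as $2|w_jt|<\pi$. As $t\downarrow0$ they give
\[
|\mathcal K_t(P,P')|\le Ct^{-1}e^{-|P-P'|^2/4t},
\]
locally uniformly on $\Omega\times\Omega\times\Theta$. For $|\arg t+\arg\omega|<\pi/2$ we have $\mathcal K_t=\sum_ne^{-e_nt}\Pi_n$. The convergence is locally uniform in all variables, because $e^{e_0t}\mathcal K_t$ is holomorphic in $q=e^{-4\omega t}$ for $|q|<1$ and this is its Taylor series.

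Choose $t_1$ of small modulus with $|\arg t_1+\arg\omega|<\pi/2$, and put
\[
G=\int_0^{t_1}\mathcal K_t\,dt+\sum_n\frac{e^{-e_nt_1}}{e_n}\,\Pi_n .
\]
The path runs along the positive axis to $|t_1|$ and then along a circle to $t_1$. The derivative of the right side with respect to $t_1$ vanishes, so these local definitions agree. In the physical range with $e_0>0$, the right side equals $\int_0^\infty\mathcal K_t\,dt$, which is the Green function. The integral and the $\Pi_n$ are holomorphic on $\Theta$, and at most one $e_n$ vanishes at any point. This proves the continuation and the local formula.

\emph{Continuation in \textup{(S)}.} The map $y=(\sin\phi/\cosh\tau,\ \cos\phi/\cosh\tau,\ \tanh\tau)$ identifies $\Omega$ with an octant of the unit sphere, and
\[
\rho_0^{-1}L=-\Delta_{S^2}+\sum_{i=1}^3\frac{\lambda_i^2-\frac14}{y_i^2}+\frac14-\lambda_4^2 .
\]
Write the heat kernel of $-\Delta_{\mathbb R^3}+\sum_i(\lambda_i^2-\frac14)y_i^{-2}$ in Cartesian and in polar coordinates. Comparing the two on the unit sphere, at time $1/2r$, gives
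\[
r^2F(r)=\sum_nI_{\mu_n}(r)\,\Pi_n,\qquad F(r)=\prod_{i=1}^3\sqrt{y_iy_i'}\;I_{\lambda_i}(ry_iy_i').
\]
For $\mu>|\re\nu|$, Bessel's equation and the Wronskian give $\int_0^\infty I_\mu K_\nu\,dr/r=(\mu^2-\nu^2)^{-1}$. Hence, in the physical range with $0\le\lambda_4<\mu_0$,
\begin{equation}\label{bessel}
G=\int_0^\infty rK_{\lambda_4}(r)F(r)\,dr .
\end{equation}
Termwise integration is allowed because all terms are positive operators.

For $r\ge1$ the integrand is $O(r^{-1}e^{-r|y-y'|^2/2})$, locally uniformly, so this part of \eqref{bessel} is entire in the parameters. For $r\le1$, expand $F=\sum_{j\ge0}(r/2)^{\mu_j-2}F_j$, where the $F_j$ are entire in the parameters. On a compact subset of $\Theta$, the tail of this series contributes a holomorphic function. By the Mellin transform of $K_{\lambda_4}$, each remaining term contributes an entire function plus
\[
\Gamma\Big(\frac{\mu_j-\lambda_4}2\Big)\Gamma\Big(\frac{\mu_j+\lambda_4}2\Big)F_j .
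\]
So $G$ is meromorphic, with at most simple poles along the hyperplanes $\lambda_4=\pm\mu_n$. At most one of these passes through an ordinary point. On such a hyperplane $e_nG=\Pi_n$ when the wall exponents are positive. By the identity theorem this holds at all its ordinary points.

\emph{The residues.} At an ordinary point all the squared norms above are finite and nonzero, and the basis functions are linearly independent. So $\Pi_n$ has rank $d_n$. Ordinary points are dense in each hypersurface $(Q_n)$, so every such hypersurface belongs to the polar set.

In (O), $\cN$ has simple spectrum on $V_n$, and $b,b^\dagger$ move between neighbouring basis vectors. They do so with nonzero coefficients, because $K^+K^-$ acts on $\varphi_r$ as $r$ or as $r(r+\lambda)$. Thus $V_n$ is irreducible.

In (S), $A\psi_k=\frac14\nu_k^2\psi_k$, and these eigenvalues are distinct. The operators $J_j$ are the differential recurrences of the Jacobi functions. So $X(\pm\nu_k/2)\psi_k$ is a multiple of $\psi_{k\pm1}$, with $\psi_{-1}=\psi_{n+1}=0$. Hence $V_n$ is invariant under $B$ and $D$ for generic parameters, and by continuity at all ordinary points. For $0\le k<n$, raising and then lowering $\psi_k$ multiplies it by $\Psi(\nu_k+1)$. Inserting $\lambda_4^2=\mu_n^2$ into \eqref{Psi} shows that this number is nonzero at an ordinary point. Thus $V_n$ is irreducible.
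\end{proof}

Theorems \ref{thm:rep} and \ref{thm:green} together give the main result.

\begin{corollary}\label{cor:main}
For any system of type \textup{(O)} or \textup{(S)} and any regular $E\in\C$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\cQ_E$ has a nonzero finite-dimensional representation;
\item[\textup{(b)}] some point over $E$ lies in the polar set of $G$ or has an exponent that is a nonzero integer.
\end{enumerate}
\end{corollary}

\begin{remark}
An integer exponent does not by itself produce a pole. For example, the energies $E_{c2}$ and $E_{c3}$ in \cite[Section 2.2.3]{MZZ} are of this kind. At a wall where $\rho$ has a double pole, the metric is asymptotically hyperbolic. The integer exponents are then the analogues of the scattering poles studied in \cite{GZ}.
\end{remark}

\subsection{The spectrum of the Hamiltonian}

Assume now that $U$ is real and $\rho>0$ on $\Omega$. Assume also that $\omega^2>0$ if it is independent of $E$, and that $\lambda_j^2\ge0$ for each wall exponent that is independent of $E$. Finally, assume that $H$ is bounded below on $C_c^\infty(\Omega)$ in $L^2(\Omega,\rho)$. We write $H$ for its Friedrichs extension.

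Since $\rho>0$, the nonconstant functions among $\omega^2$ and the squared wall exponents decrease with $E$. Their zeros are the \emph{thresholds}. Let $E_c$ be the smallest threshold, or $+\infty$ if there is none. For $E\in\C\setminus[E_c,\infty)$, the \emph{physical point} over $E$ is given by the principal square roots for $\omega$ and the wall exponents. The sign of $\lambda_4$ is immaterial, since $G$ is even in $\lambda_4$.

\begin{theorem}\label{thm:spec}
Under these assumptions the following hold.
\begin{enumerate}
\item[\textup{(i)}] The eigenvalues below $E_c$ are exactly the real solutions of the conditions $(Q_n)$ at the physical point. For each admitted $n$ there is at most one, and it exists if and only if $\lim_{E\uparrow E_c}e_n(E)<0$. Its eigenspace is the irreducible representation $V_n$, of dimension $d_n$.
\item[\textup{(ii)}] The essential spectrum is $[E_c,\infty)$. There is no singular continuous spectrum, and there is no eigenvalue in $[E_c,\infty)$ except possibly at a threshold.
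\item[\textup{(iii)}] The resolvent kernel continues meromorphically along every path that avoids the thresholds. Each of its poles satisfies some $(Q_n)$. Conversely, each ordinary point that is reached in this way and satisfies $(Q_n)$ is a pole. The range of its leading Laurent coefficient is the irreducible representation $V_n$.
\end{enumerate}
\end{theorem}

As usual, the poles off the physical sheet are called resonances.

\begin{proof}
\emph{The resolvent.} Let $E<\min(E_c,\inf\operatorname{spec}H)$. On $C_c^\infty(\Omega)$, the form
\[
\mathfrak q_E(\psi)=\int_\Omega|\nabla\psi|^2+(U-E\rho)|\psi|^2
\]
is bounded below by a positive multiple of $\int\rho|\psi|^2$. Approximating the ground state of $L_F$ in the form norm and using Fatou's lemma gives $e_0(E)>0$. Both $H-E$ and $L_F$ are Friedrichs extensions of this form, with different weights. For $f\in C_c^\infty(\Omega)$, the variational formula for the inverse of a positive operator gives
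\[
\langle f,(H-E)^{-1}f\rangle_\rho=\sup_{\psi\in C_c^\infty}\Big(2\re\int\rho\bar f\psi-\mathfrak q_E(\psi)\Big)=\iint(\rho\bar f)(P)\,G(P,P')\,(\rho f)(P').
\]
By polarization and analytic continuation, the resolvent kernel is $G(P,P')\rho(P')$, taken at the physical point. No $e_n$ vanishes identically in $E$, since $e_n\ge e_0>0$ in the range just considered. Part (iii) now follows from Theorem \ref{thm:green}.

\emph{Part \textup{(i)}.} For real $E<E_c$, the physical point lies in the physical range and is therefore ordinary. By Stone's formula, the spectrum below $E_c$ consists of the poles of the resolvent kernel. The residue is minus the eigenprojection, and its range is $V_n$ by (iii).

The forms $\mathfrak q_E$ decrease with $E$, and the order and multiplicities of the $e_n$ do not depend on $E$. So the min--max principle shows that each $e_n(E)$ is nonincreasing. It is also analytic, and positive for very negative $E$. This gives the uniqueness and the existence criterion.

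\emph{Part \textup{(ii)}.} Let $E>E_c$ be different from the thresholds, and approach it from the upper half-plane. Then $\omega$ and each wall exponent is either real and nonnegative or lies on the negative imaginary axis. At least one of them is nonreal. We claim that no $(Q_n)$ holds:
\begin{itemize}
\item In (O) with $\omega$ imaginary, $\re\kappa=0<\re\kappa_n$.
\item In (O) with $\omega$ real, $\kappa$ is real and $\kappa_n$ is not.
\item In (S), $\mu_n$ has positive real part and negative imaginary part, so $\mu_n^2$ is not real, while $\lambda_4^2$ is real.
\end{itemize}
The matrix elements of the resolvent therefore extend holomorphically across the real axis at $E$, and the spectrum is absolutely continuous near $E$. The finitely many thresholds cannot carry singular continuous spectrum.

It remains to show that $E$ is in the spectrum. We construct functions $\psi_R\in C_c^\infty(\Omega)$ with $\|(H-E)\psi_R\|_\rho=O(1/R)\|\psi_R\|_\rho$.

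Suppose first that $\omega$ is imaginary. Take $\chi\in C_c^\infty(\Omega\setminus\{0\})$ and
\[
\psi_R=\chi(x_1/R,x_2/R)\,e^{-(w_1x_1^2+w_2x_2^2)/2}.
\]
The exponential has modulus one. On the support, $L\psi_R=O(R)$ and $\rho\asymp R^2$, which gives the estimate.

Suppose next that a wall exponent $\lambda$ is imaginary. Let $x$ be the distance to that wall and $\tilde x$ the other coordinate. Take a compactly supported $\chi$ whose support lies in $(-2,-1)$ in its first variable, and
\[
\psi_R=x^{1/2+\lambda}\,\chi(R^{-1}\log x,\tilde x).
\]
On the support, $\rho\asymp x^{-2}$ and $|L\psi_R|\le Cx^{1/2}(R^{-1}x^{-2}+1)$. So $\|\psi_R\|_\rho^2\asymp R$ and $\|(H-E)\psi_R\|_\rho^2=O(1/R)$, as required.
\end{proof}

Circling a threshold changes the sign of each root that vanishes there. If the thresholds are distinct, all sign choices of the energy-dependent roots are therefore reached. Roots that do not depend on $E$ keep their physical signs. Changing those signs changes the boundary behaviour of the solutions, and it does not come from continuing the resolvent of $H$.

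\section{Solutions of the 12 classes}\label{sec:closed}

Formulas \eqref{zeros} and \eqref{Psi} factorize the structure functions of all 12 classes for arbitrary parameters. Corollary \ref{cor:main} applies to every class except III.3 and III.4.

Theorem \ref{thm:spec} applies to II.1--II.3, III.1, III.2 and, for $\beta,\beta'>0$, to IV.1--IV.3. Only the stated sign conditions on the constant couplings are needed. Indeed, in each of these classes $e_0(E)>0$ for very negative $E$, so $H$ is bounded below.

In II.3, III.1 and IV.3, the frequency $\omega$ and all wall exponents that occur depend on $E$. For distinct thresholds, every ordinary solution of $(Q_n)$ away from the thresholds is then an eigenvalue or a resonance. Below we write $N=n+1$.

\subsection{A unitary representation without an eigenvalue}\label{sec:example}

In class III.1, take $U=a_1x_1+a_2x_2+a_3$ with real coefficients and $a_1^2+a_2^2>0$. With $w=2\omega$ we have $E=-w^2$, and $(Q_n)$ becomes
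\[
16w^4+8Nw^3+4a_3w^2=a_1^2+a_2^2 .
\]
By Descartes' rule there is exactly one positive root. It gives an eigenvalue of multiplicity $N$. These are all the eigenvalues below the essential spectrum $[0,\infty)$. The other three roots give resonances.

At least one of those roots is negative. It gives a real energy $E<0$ at which $\cQ_E$ has the unitary $N$-dimensional representation of $su(2)$. At the physical point over this energy, however, $\kappa=-N$. So $E$ is not in the spectrum. After conversion of signs, these are the energies of Case 1 in \cite[Section 2.3.1]{MZZ}. Unitarity of the representation is therefore not enough to select the spectrum.

\subsection{Solvability by radicals}

\begin{theorem}\label{thm:galois}
Fix $n$, and regard the parameters of the potential as indeterminates. The energies determined by $(Q_n)$ can be expressed by radicals in every class except \textup{II.3}, \textup{III.4} and \textup{IV.3}. In these three classes they cannot. There $(Q_n)$ reduces to an equation whose Galois group, over the field generated by $\C$ and its coefficients, is $S_6$, $S_5$ and $S_6$ respectively.
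\end{theorem}

\begin{proof}
In I.1 and I.2, $(Q_n)$ is quadratic in $E$. In II.1, II.2, III.2 and III.3 only one square root depends on $E$, and $(Q_n)$ is quadratic in that root. In IV.1 and IV.2, $(Q_n)$ fixes $\lambda_1+\lambda_2$, while $\beta'\lambda_1^2-\beta\lambda_2^2$ is constant, so the equation is again quadratic. Class III.1 leads to the quartic above. This accounts for nine classes.

\emph{Class \textup{II.3}.} For $U=c_1+c_2x_1^{-2}+c_3x_2^{-2}$ we have $\omega^2=-E$, $\lambda_1^2=c_2+\frac14-E$ and $\lambda_2^2=c_3+\frac14-E$. With $\sigma=\lambda_1+\lambda_2$, the condition $(Q_n)$ reads $-c_1/2\omega=\sigma+2N$. Using $\lambda_1-\lambda_2=(c_2-c_3)/\sigma$ to compute $2(\lambda_1^2+\lambda_2^2)$ gives
\begin{equation}\label{g1}
\sigma^2+\frac{(c_2-c_3)^2}{\sigma^2}-\frac{c_1^2}{(\sigma+2N)^2}=2c_2+2c_3+1 .
\end{equation}

\emph{Class \textup{III.4}.} For $U=d_1e^u+d_2e^v+d_3(e^{2u}+e^{2v})$, put $r_1^2=d_3-E$ and $r_2^2=-d_3-E$. With suitable signs, $(Q_n)$ reads $(d_1-2E)/r_1+(d_2-2E)/r_2=2N$. Set $q_0=\sqrt{2d_3}$ and $r_1+r_2=q_0\sigma$, so that $r_1-r_2=q_0/\sigma$. Then
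\begin{equation}\label{g2}
q_0\sigma+\frac{d_1-2d_3}{q_0}\,\frac{\sigma}{\sigma^2+1}+\frac{d_2+2d_3}{q_0}\,\frac{\sigma}{\sigma^2-1}=N .
\end{equation}

\emph{Class \textup{IV.3}.} Here $\lambda_1^2$ and $\lambda_2^2$ have slope $-\beta$ in $E$, while $\lambda_3^2$ and $\lambda_4^2$ have slope $-\beta'$. The quantities
\[
q_1=\lambda_1^2-\lambda_2^2,\qquad q_2=\lambda_4^2-\lambda_3^2,\qquad q_3=2\beta'(\lambda_1^2+\lambda_2^2)-2\beta(\lambda_3^2+\lambda_4^2)
\]
do not depend on $E$ and are independent parameters. With $\sigma=\lambda_1+\lambda_2$, the condition $(Q_n)$ reads $\lambda_4-\lambda_3=\sigma+2N$. Hence
\begin{equation}\label{g3}
\beta'\sigma^2-\beta(\sigma+2N)^2+\frac{\beta'q_1^2}{\sigma^2}-\frac{\beta q_2^2}{(\sigma+2N)^2}=q_3 .
\end{equation}

We now use the uniform position theorem. For an irreducible complex curve of degree $d$ in $\mathbb P^3$ that lies in no plane, the Galois group of a generic plane section is $S_d$; see \cite[Chapter III, \S1]{ACGH} and \cite{Har}. Each of \eqref{g1}--\eqref{g3} has three algebraically independent coefficients. They describe generic plane sections of the curves
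\begin{gather*}
\big(1:\sigma^2:\sigma^{-2}:(\sigma+2N)^{-2}\big),\qquad
\Big(1:\sigma:\frac{\sigma}{\sigma^2+1}:\frac{\sigma}{\sigma^2-1}\Big),\\
\big(1:\beta'\sigma^2-\beta(\sigma+2N)^2:\sigma^{-2}:(\sigma+2N)^{-2}\big).
\end{gather*}
In each case the coordinates are linearly independent, as their poles show. The parametrizations are birational, since $\sigma^2$ and $(\sigma+2N)^2$ determine $\sigma$. Counting poles gives the degrees $6$, $5$ and $6$. This proves the statement about Galois groups.

Finally, $\sigma$ is obtained from $E$ by square roots. The parameters of the potential are obtained from the coefficients by square roots, apart from a free shift of $E$, which does not affect the group. A formula for $E$ by radicals would thus give one for $\sigma$. This is impossible because $S_5$ and $S_6$ are not solvable.
\end{proof}

\begin{remark}
Theorem \ref{thm:galois} explains why \cite{MZZ} had to specialize the parameters in III.4 and IV.3, and shows that this is unnecessary in II.1, III.1 and III.2. It also shows that the radical expression $E_\pm$ given for II.3 in \cite[Section 2.2.3]{MZZ} cannot hold for general parameters. Equation \eqref{g1} takes its place.
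\end{remark}

\section{Conclusions}\label{sec:concl}

We have identified the energies produced by the algebraic method. In the elliptic models, a finite-dimensional representation occurs exactly at a pole of the continued Green function or at a nonzero integer exponent. When the metric is positive definite, the poles on the physical sheet are the bound states and those on the other sheets are resonances. The symmetry algebra acts irreducibly on the eigenspaces and on the resonance spaces at ordinary points. The proofs apply to quadratic integrals and, in the oscillator model, to integrals of arbitrarily high order. For the 12 Darboux classes we have also decided when a solution by radicals exists.

Some cases remain outside these results. We do not treat the energies with $\omega=0$ or $\delta_1\delta_2=0$, and we do not decide whether a threshold is an eigenvalue. The equations of III.3 and III.4 are hyperbolic, so our results for them are algebraic only. In Darboux space I, $\rho$ changes sign on $\Omega$. Corollary \ref{cor:main} holds there, but Theorem \ref{thm:spec} does not apply. Restricting to a half-space requires a boundary condition, which leads to a different spectral problem \cite{GPS}.

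\end{document}
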